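# An elementary proof of the Abadias–Bello–Yakubovich similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadias, Bello and Yakubovich proved that a factor which is positive on $[0,1]$ can be removed, up to similarity, from an operator inequality $\sum\gamma_nT^{*n}T^n\ge0$. Their proof rests on a factorization theorem in a Banach algebra attached to $T$. We prove the full theorem in under a page, without Banach algebra theory or factorization. The similarity is given by an explicit formula with one integer parameter.

## 1. The theorem

Let $T$ be a bounded operator on a complex Hilbert space $H\neq\{0\}$. Call a real power series $\beta(t)=\sum_{n\ge0}\beta_nt^n$ **$T$-summable** if there is a constant $C_\beta$ such that
$$
\sum_{n\ge0}|\beta_n|\,\|T^nx\|^2\le C_\beta\|x\|^2\qquad(x\in H).\tag{1}
$$
Bounded increasing sequences of self-adjoint operators converge strongly. Hence (1) says exactly that $\sum|\beta_n|T^{*n}T^n$ converges strongly in $L(H)$. Treating positive and negative coefficients separately, we see that
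$$
\beta(T^*,T):=\sum_{n\ge0}\beta_nT^{*n}T^n
$$
then converges strongly too. Applying (1) twice shows that a product of $T$-summable series is $T$-summable.

The following is the main theorem of [1] (Theorem 1.1 there).

**Theorem 1.** *Let $\sigma(T)\subset\overline{\mathbb D}$. Let $\gamma=\alpha f$, where $\alpha$ and $f$ are real power series with absolutely summable coefficients. Assume that*

- *$\alpha$ is $T$-summable;*
- *$\sum|f_n|T^{*n}T^n$ converges in norm;*
- *$f>0$ on $[0,1]$.*

*If $\gamma(T^*,T)\ge0$, then $T$ is similar to an operator $S$ such that $\alpha$ is $S$-summable and $\alpha(S^*,S)\ge0$.*

In the notation of [1], our $T$ is $\widehat T$, our $f$ is $\widetilde\gamma$, and the convergence hypotheses read $\alpha\in\mathcal A_{T,\mathbb R}$ and $f\in\mathcal A^0_{T,\mathbb R}$. For $\alpha=(1-t)^a$, the conclusion is that $T$ is similar to an $a$-contraction.

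### Previous proofs

Bello and Yakubovich [2] proved the case $\alpha=1-t$ under the stronger assumption $\sum|f_n|(1+\|T^n\|^2)<\infty$. Abadias, Bello and Yakubovich [1] extended their method to obtain Theorem 1. I know of no other proof.

Both papers construct a series $g$ such that $g$ and $fg$ have nonnegative coefficients and positive constant terms. They then renorm $H$ by $(fg)(T^*,T)$. The difficulty lies in constructing $g$ with the required convergence properties. For this they use Gelfand theory and a root-by-root treatment of polynomials.

### What is new

Two observations make that construction unnecessary.

1. The coefficients of $fg$ need not be nonnegative. It is enough to bound $f$ from below by a polynomial *in the operator order*.
2. For a polynomial, one can write down a multiplier directly. Its consecutive coefficient ratios increase slowly from $0$ to just above $1$, and positivity follows from continuity.

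The resulting similarity is $S=P^{1/2}TP^{-1/2}$, where, for any sufficiently large integer $N$,
$$
P=\sum_{n\ge0}w_n\,T^{*n}f(T^*,T)\,T^n,\qquad w_n=\prod_{k=1}^n\frac{N}{\min(k,N+1)} .
$$

The truncated polynomial in Step 1 and the renorming in Step 4 also occur in [1, 2]. The existence of positive multipliers for polynomials goes back to Poincaré [7]; see also [6]. The idea in Step 2 of reading a coefficient as a perturbed value of the polynomial comes from Pólya [8]. No result from these papers is used in the proof.

## 2. Proof of Theorem 1

Put $F=f(T^*,T)$.

**Step 1: a polynomial lower bound.** Fix $\varepsilon>0$ with $f>2\varepsilon$ on $[0,1]$. Choose $d\ge1$ such that
$$
\sum_{j>d}|f_j|\le\varepsilon\qquad\text{and}\qquad\sum_{j>d}|f_j|\,T^{*j}T^j\le\varepsilon I .
$$
Then the polynomial $p(t)=\sum_{j\le d}f_jt^j-\varepsilon$ satisfies
$$
p>0\ \text{ on }[0,1],\qquad F\ge p(T^*,T).\tag{2}
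$$

**Step 2: the weights.** Write $p(t)=\sum_{j=0}^dp_jt^j$ and put
$$
Q(u_1,\dots,u_d)=p_0+p_1u_1+p_2u_1u_2+\dots+p_du_1\cdots u_d .
$$
We have $Q(s,\dots,s)=p(s)>0$ for $s\in[0,1]$. By compactness, for a sufficiently large integer $N$, we have $Q>0$ whenever all its arguments are within $d/N$ of a common point $s\in[0,1]$.

Put $t_n=\min(n,N+1)/N$ for $n\in\mathbb Z$, and define
$$
w_n=0\ \ (n<0),\qquad w_0=1,\qquad w_n=\frac1{t_1\cdots t_n}\ \ (n\ge1).
$$
Since $t_0=0$, the relation $w_{n-1}=t_nw_n$ holds for every $n\in\mathbb Z$. Therefore
$$
c_n:=\sum_{j=0}^dp_jw_{n-j}=w_n\,Q(t_n,t_{n-1},\dots,t_{n-d+1})>0\qquad(n\ge0),\tag{3}
$$
because each argument of $Q$ is within $d/N$ of $s=\min(n/N,1)$.

**Step 3: the new norm.** The sequence $(w_n)$ is eventually geometric with ratio $N/(N+1)<1$. The spectral radius formula gives $\lim\|T^n\|^{1/n}\le1$, so $W:=\sum w_n\|T^n\|^2<\infty$. Thus the following series converge in norm, and (2) and (3) give
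$$
P:=\sum_{n\ge0}w_nT^{*n}FT^n\ \ge\ \sum_{n\ge0}w_nT^{*n}p(T^*,T)T^n\ =\ \sum_{n\ge0}c_nT^{*n}T^n\ \ge\ c_0I .
$$
Hence $P$ is positive and invertible.

**Step 4: the similarity.** Put $S=P^{1/2}TP^{-1/2}$. Given $y\in H$, let $x=P^{-1/2}y$. Then $\|S^ky\|^2=\langle PT^kx,T^kx\rangle$, so $\alpha$ is $S$-summable with constant $\|P\|\,\|P^{-1}\|\,C_\alpha$. Finally,
$$
\sum_{k}\alpha_k\|S^ky\|^2
=\sum_{k,n,j}\alpha_kw_nf_j\,\|T^{k+n+j}x\|^2
=\sum_nw_n\big\langle\gamma(T^*,T)T^nx,\,T^nx\big\rangle\ \ge\ 0 .
$$
The rearrangement is valid because, by (1), the absolute values of the terms of the triple series sum to at most $C_\alpha C_fW\|x\|^2$. Thus $\alpha(S^*,S)\ge0$. $\qquad\blacksquare$

## 3. Comparison with the earlier proof

The only operator theory used above is the spectral radius formula, the existence of positive square roots, and monotone strong convergence. The proof in [1] uses all three as well. Its further ingredients are removed or replaced as follows; the numbering is that of the arXiv versions.

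| Ingredient of the earlier proof | In this proof |
|---|---|
| $\mathcal A_T$ is a Banach algebra, and polynomials are dense in $\mathcal A_T^0$ ([1], Theorem 2.5 and Proposition 2.6) | Not needed |
| Characters of $\mathcal A_T^0$ and inversion by Gelfand theory ([1], Proposition 2.8 and Corollary 2.9) | Not needed |
| Existence of $g\in\mathcal A_T^0$ with $g$ and $fg$ coefficientwise nonnegative ([1], Theorem 2.10) | Bypassed by (2) |
| Factoring a polynomial and repeatedly squaring its nonreal roots ([2], Lemma 2.1 and Corollaries 2.2–2.3) | Identity (3) |
| The calculus $f(T^*,T)(B)$ and its composition rule ([1], Proposition 2.13 and Lemma 2.16) | The rearrangement in Step 4 |

Our weights cannot in general serve as the multiplier of [1, 2]. For example, $f(t)=1-\sum_{n\ge1}t^n/(2n^2)$ is positive on $[0,1]$ and meets the convergence hypothesis for every power bounded $T$. If $g$ and $fg$ have nonnegative coefficients, then $g_n\ge g_0/(2n^2)$ for $n\ge1$. So coefficientwise positivity forces $g$ to inherit the slow decay of $f$, and the convergence of $\sum g_nT^{*n}T^n$ needs an argument. Working in the operator order allows geometrically decaying weights for every $f$, and convergence is then automatic.

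## 4. A complement: where $f$ has to be positive

This section is not needed for Theorem 1. It uses less elementary tools to determine exactly when finitely many weights produce an equivalent norm.

Let $\sigma_{\rm ap}(T)$ be the approximate point spectrum of $T$, and put $\Sigma=\{|z|^2:z\in\sigma_{\rm ap}(T)\}$.

**Theorem 2.** *Let $T\in L(H)$ be arbitrary. Let $f$ be a real power series such that $\sum|f_n|T^{*n}T^n$ converges in norm, and put $F=f(T^*,T)$. Then $f$ converges absolutely on $\Sigma$, and the following are equivalent.*

*(a) $f>0$ on $\Sigma$.*

*(b) Some finite sum $P=\sum w_nT^{*n}FT^n$ with $w_n\ge0$ is positive and invertible.*

Step 4 applies verbatim to the operator $P$ in (b). So Theorem 1 remains true when $f$ is assumed positive only on $\Sigma$. In this form it needs neither $\sigma(T)\subset\overline{\mathbb D}$ nor absolute summability of the coefficients, with $\alpha f$ read as a formal product.

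The proof uses Krein's method of obtaining positive eigenfunctionals as fixed points (see [5]). Separation by states is also a known route to positivity certificates (see [3]). We need the Schauder–Tychonoff theorem [4, V.10.5]: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

*Proof.* Call a state $\omega$ on $L(H)$ a *$\lambda$-state* if $\omega(T^*XT)=\lambda\,\omega(X)$ for all $X$. In that case $\lambda=\omega(T^*T)\ge0$. By norm convergence, $f(\lambda)$ converges absolutely and equals $\omega(F)$.

*Claim: a $\lambda$-state exists if and only if $\lambda\in\Sigma$.*

If $\|x_k\|=1$ and $(T-z)x_k\to0$, then any weak\* cluster point of the states $X\mapsto\langle Xx_k,x_k\rangle$ is a $|z|^2$-state.

Conversely, suppose that $\omega$ is a $\lambda$-state and $\lambda\notin\Sigma$. If $\lambda=0$, then $T^*T$ is invertible, contradicting $\omega(T^*T)=0$. Otherwise, rescale $T$ so that $\lambda=1$. By compactness of the circle, there is $c>0$ with $\|(T-z)u\|^2\ge c\|u\|^2$ for all $u\in H$ and $|z|=1$. Take $u=\sum_{k=0}^{n-1}z^{n-1-k}T^kx$, so that $(T-z)u=T^nx-z^nx$. Averaging over the circle gives
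$$
c\sum_{k=0}^{n-1}T^{*k}T^k\le T^{*n}T^n+I .
$$
Applying $\omega$ yields $cn\le2$ for all $n\ge1$, a contradiction. This proves the claim.

(b)$\Rightarrow$(a). For $\lambda\in\Sigma$ and a $\lambda$-state $\omega$, we have $0<\omega(P)=f(\lambda)\sum w_n\lambda^n$. Hence $f(\lambda)>0$.

(a)$\Rightarrow$(b). Suppose that (b) fails. In the real Banach space of self-adjoint operators, the convex cone generated by the operators $T^{*n}FT^n$ is then disjoint from the open convex cone of positive invertible operators. By Hahn–Banach separation, the set
$$
K=\{\omega\text{ a state}:\ \omega(T^{*n}FT^n)\le0\text{ for all }n\ge0\}
$$
is nonempty. It is convex and weak\* compact, and the weak\* continuous map
$$
\omega\longmapsto\frac{\omega(\,\cdot\,)+\omega(T^*\,\cdot\,T)}{1+\omega(T^*T)}
$$
sends $K$ into itself. A fixed point is a $\lambda$-state with $\lambda=\omega(T^*T)$. Then $\lambda\in\Sigma$ and $f(\lambda)=\omega(F)\le0$, so (a) fails. $\qquad\blacksquare$
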